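\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{df}[theo]{Definition}
\newtheorem{hyp}{Hypothesis}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Wc}{\mathcal{W}_1}
\newcommand{\Var}{\operatorname{Var}}

\title{A sharp universality criterion for macroscopic random balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zooming out of a system of heavy-tailed random balls in $\real^d$ produces a Gaussian, a Poissonian or a stable field when the centers are Poisson or determinantal. We determine which stationary point processes of centers share this behaviour. After conditional centering, every ergodic process of finite intensity does. With the usual centering, we give a necessary and sufficient condition, without any mixing or second moment assumption. The three limits hold, together with first absolute moments, for all smooth configurations and all scalings if and only if the mean discrepancy of the centers at scale $T$ is $O(T^{d/2})$. We also find the exact threshold for each scaling, treat convergence in law alone, and allow random weights.
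\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

Attach to each point $x_i$ of a point process in $\real^d$ an independent radius $R_i$ and an independent weight $m_i$. The resulting balls are observed through the field
$$
M(\mu)=\sum_i m_i\,\mu\big(B(x_i,R_i)\big),
$$
indexed by finite signed measures $\mu$, called configurations. Depending on the dimension, $M$ describes the load of a network, the coverage by antennas, or the density of a porous material. The radii have a power tail of index $\beta\in(d,2d)$. The macroscopic analysis consists in multiplying the radii by $\rho\to0$ while the intensity $\lambda$ of the centers tends to infinity.

\medskip
For Poisson centers and $m_i=1$, Kaj, Leskel\"a, Norros and Schmidt \cite{KLNS} proved that the fluctuations of $M$ are asymptotically Gaussian, Poissonian or stable, according as $\lambda\rho^\beta$ tends to infinity, to a positive constant or to zero. See \cite{MRRS} for the earlier traffic model, and \cite{BD,BEK,Gobard} for weights and other extensions. Breton, Clarenne and Gobard \cite{BCG} obtained the same three limits for determinantal centers and positive compactly supported configurations, by expanding a Fredholm determinant. Clarenne \cite{Cl1} added positive weights and removed the support condition. In \cite{Cl2} he treated shot-noise Cox centers, centering the field conditionally on the random intensity. Related shot-noise fields are studied in \cite{HS} for Brillinger mixing processes and in \cite{AM} for determinantal ones. In dimension one, Mikosch and Samorodnitsky \cite{MS} found a variety of limits for traffic driven by general stationary marked point processes, and it is known that clustering can change the limit \cite{FS}.

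\medskip
The introduction of \cite{BCG} suggests that the three limits should be universal in some sense. This paper identifies their universality class. Let $\xi$ be any stationary point process of intensity one, take $T^{-1}\xi$ as the set of centers, so that $\lambda=T^d$, and define the \emph{mean discrepancy}
\begin{equation}\label{eq:D}
D(T)=\ee\bigg|\sum_{x\in\xi}e^{-|x|/T}-\int_{\real^d}e^{-|x|/T}\,dx\bigg|.
\end{equation}
For $m_i=1$ the results are as follows.
\begin{itemize}
\item If the field is centered conditionally on the centers, the three limits hold for every ergodic $\xi$ (Theorem~\ref{theo:cond}).
\item With the usual centering, consider convergence in law together with first absolute moments, for smooth configurations. The Poissonian and the stable limit each hold if and only if $D(T)=o(T^{d^2/\beta})$. The Gaussian limit holds if and only if $D(T)=o(T^{d/2}\rho^{\beta/2-d})$. All three hold in all scalings if and only if $D(T)=O(T^{d/2})$. Moreover, convergence for one configuration of nonzero mass implies convergence for all smooth ones (Theorem~\ref{theo:main}).
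\item For convergence in law alone, Theorem~\ref{theo:cond} gives an exact criterion in every scaling. When $\lambda\rho^\beta$ has a finite limit, it reduces to a condition on $\xi$ and $\beta$ only (Theorem~\ref{theo:law}). In the Gaussian regime no such reduction exists (Theorem~\ref{theo:counter}).
\end{itemize}
In particular, unrestricted universality is false: a process with finite range of dependence can miss all three limits. In the positive direction, Corollary~\ref{cor:var} contains the limit theorems of \cite{BCG,Cl1}. It replaces the determinantal structure by a variance bound, needs no density for the radii, and for $m_i=1$ covers every finite signed measure for which the Gaussian, respectively stable, integral is defined.

\medskip
Section~\ref{sec:model} sets up the model. Section~\ref{sec:asympt} states and proves the results. Section~\ref{sec:examples} applies them to several classes of point processes, and Section~\ref{sec:comments} discusses the classes of configurations. Two analytic lemmas are proved in Appendix~\ref{sec:app}.

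%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Random balls model with general centers}\label{sec:model}

We write $B(x,r)$ for the closed Euclidean ball and $v_d$ for the volume of $B(0,1)$. Let $\Zc$ be the space of finite signed measures on $\real^d$, with total variation norm $\|\mu\|$. Let $\Dc=C_c^\infty(\real^d)$ and let $\Sc$ be the Schwartz space. A function $\varphi\in L^1$ is identified with the measure $\varphi(x)dx$. For a point process $\xi$ we put $\xi(f)=\sum_{x\in\xi}f(x)$. The letters $c,C$ denote positive constants that may change from line to line.

The marks $(R_i,m_i)$ are independent copies of a pair $(R,m)$, independent of the centers. The following assumption is in force throughout.

\begin{hyp}\label{hyp:marks}
Let $1<\alpha\le2$ and $d<\beta<\alpha d$. The variables $R>0$ and $m\in\real$ are independent, and $\pp(R>r)\sim C_\beta\beta^{-1}r^{-\beta}$ as $r\to\infty$, with $C_\beta>0$. If $\alpha=2$, then $0<\ee[m^2]<\infty$. If $\alpha<2$, then $t^\alpha\pp(\pm m>t)\to c_\pm$ as $t\to\infty$, with $0<c_++c_-<\infty$.
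\end{hyp}

The unweighted model of \cite{KLNS,BCG} is the case $m=1$, $\alpha=2$. Set
$$
\gamma=\beta/d\in(1,\alpha),\quad \nu(dr)=C_\beta r^{-\beta-1}dr,\quad \psi(v)=e^{iv}-1-iv,\quad \Psi(v)=\ee[\psi(mv)].
$$
Let $\omega(v)=v^2$ for $|v|\le1$ and $\omega(v)=2|v|-1$ otherwise. This function is even and convex, and
\begin{equation}\label{eq:omega}
|\psi|\le2\omega,\qquad \omega(2v)\le4\omega(v),\qquad \omega(v)\le2|v|^p\quad(1\le p\le2).
\end{equation}
The weights enter through the two estimates
\begin{equation}\label{eq:Psi}
\Psi(v)=\Psi_\alpha(v)+o(|v|^\alpha)\quad(v\to0),\qquad \ee[\omega(mv)]\le C|v|^\alpha\quad(v\in\real).
\end{equation}
Here $\Psi_\alpha$ is the log-characteristic function of a centered nondegenerate $\alpha$-stable law, so $\Psi_\alpha(tv)=t^\alpha\Psi_\alpha(v)$ for $t>0$, and $\Psi_2(v)=-\ee[m^2]v^2/2$. The first estimate is the classical expansion in the normal domain of attraction, see \cite[Lemma~3.1]{BD}. The second follows from $\omega(v)\le v^2$ if $\alpha=2$, and from $\ee[\omega(mv)]=2\int_0^\infty(t\wedge1)\pp(|mv|>t)\,dt$ if $\alpha<2$.

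If the mean measure of the centers is at most $C\,dx$, Campbell's formula gives
$$
\ee\sum_i\big|m_i\,\mu(B(x_i,R_i))\big|\le C\,\ee|m|\;v_d\,\ee[R^d]\,\|\mu\|<\infty .
$$
Thus $M(\mu)$ is well defined and integrable for every $\mu\in\Zc$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotics}\label{sec:asympt}

For $0<\rho\le1$, let $\xi_\rho=\{x_i\}$ be a point process on $\real^d$, not necessarily stationary, with
\begin{equation}\label{eq:intensity}
\ee[\xi_\rho(dx)]\le C\lambda\,dx,\qquad \lambda=\lambda(\rho)\to\infty\quad(\rho\to0).
\end{equation}
The rescaled field and its centered version are
$$
M_\rho(\mu)=\sum_i m_i\,\mu\big(B(x_i,\rho R_i)\big),\qquad \widetilde M_\rho(\mu)=M_\rho(\mu)-\ee[M_\rho(\mu)].
$$
We always work in one of the following scalings, with normalization $n=n(\rho)$:
\begin{itemize}
\item large-balls scaling: $\lambda\rho^\beta\to\infty$ and $n=(\lambda\rho^\beta)^{1/\alpha}$;
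\item intermediate scaling: $\lambda\rho^\beta\to a\in(0,\infty)$ and $n=1$;
\item small-balls scaling: $\lambda\rho^\beta\to0$ and $n=(\lambda\rho^\beta)^{1/\gamma}$.
\end{itemize}
Convergence in $\Wc$ (the Wasserstein distance) means convergence in law to an integrable limit, together with convergence of first absolute moments. Equivalently, it is convergence in law with uniform integrability along every sequence $\rho_j\to0$. All our fields are linear in $\mu$. Hence convergence in law for each $\mu$ in a vector space is the same as convergence of finite-dimensional distributions (fdd) on that space.

\subsection*{Heuristics}

The field fluctuates for two reasons: the marks are random, and so are the centers. The first source gives a sum of conditionally independent terms of total size $n$, which should only see the average density of the centers. For the second, note that a typical ball has volume of order $\rho^d$, and that the number of centers in a macroscopic window deviates from its mean by about $D(T)$. The Poisson behaviour should therefore persist exactly when $\rho^dD(T)\ll n$.

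\subsection*{General strategy}

We separate the two sources by writing
\begin{equation}\label{eq:split}
\widetilde M_\rho=A_\rho+L_\rho,\qquad A_\rho=M_\rho-\ee[M_\rho\mid\xi_\rho],\qquad L_\rho=\ee[M_\rho\mid\xi_\rho]-\ee[M_\rho].
\end{equation}
Such a splitting is standard for shot noise, see \cite{MS,IMM} and compare \cite{Cl2}. We first show that $A_\rho/n$ has the same limit as in the Poisson model and is asymptotically independent of the centers. Everything then depends on $L_\rho$, a linear statistic of the centers whose test function is smoothed by the radius distribution. The main point is to undo this smoothing when no second moment, and hence no spectral measure, is available. We do so with a contraction inequality between two scales for first moments, and with an equicontinuity argument for convergence in law.

\begin{df}\label{def:A}
For $\mu\in\Zc$ let $\Gamma_\mu(r)=\sup_{s\le r}\int|\mu(B(x,s))|^\alpha dx$. The space of admissible configurations is
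$$
\Ac=\Big\{\mu\in\Zc:\int_0^\infty\Gamma_\mu\,d\nu<\infty\Big\}
$$
in the large-balls and intermediate scalings, and $\Ac=L^1\cap L^\gamma$ in the small-balls scaling.
\end{df}

These are vector spaces. They contain $L^1\cap L^\alpha$, since $\Gamma_\varphi(r)\le C(r^d\wedge r^{\alpha d})$ for such $\varphi$. They are compared with the earlier classes in Section~\ref{sec:classes}.

\subsection*{Poissonian asymptotics}

For $\mu\in\Ac$ define
$$
Q_\mu(x)=\begin{cases}
\int_0^\infty\Psi_\alpha\big(\mu(B(x,r))\big)\,\nu(dr)&\text{(large balls)},\\[3pt]
a\int_0^\infty\Psi\big(\mu(B(x,r))\big)\,\nu(dr)&\text{(intermediate)},\\[3pt]
\int_0^\infty\Psi\big(v_dr^d\varphi(x)\big)\,\nu(dr)&\text{(small balls, $\mu=\varphi\,dx$)}.
\end{cases}
$$
Given a bounded function $\kappa\ge0$, let $X$ be the linear random field on $\Ac$ with
\begin{equation}\label{eq:X}
\ee\big[e^{iX(\mu)}\big]=\chi(\mu):=\exp\int_{\real^d}Q_\mu(x)\kappa(x)\,dx .
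\end{equation}
This is the limit found for Poisson centers of intensity $\lambda\kappa(x)dx$ in \cite{KLNS,BD,Gobard}. In the first case, $X(\mu)$ is the integral of $\mu(B(x,r))$ against an $\alpha$-stable random measure, which for $m=1$ is Gaussian with control measure $\kappa(x)dx\,\nu(dr)$. In the second, it is the compensated Poisson integral of $m\,\mu(B(x,r))$, with intensity $a\kappa(x)dx\,\nu(dr)$ and independent marks $m$. In the third, it is the integral of $\varphi$ against a $\gamma$-stable random measure. We do not use the Poisson limit theorems in the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Conditional limits in the three scalings}

In this subsection we only require a law of large numbers.

\begin{hyp}\label{hyp:lln}
There is a bounded deterministic function $\kappa\ge0$ such that $\lambda^{-1}\xi_\rho(f)\to\int f\kappa\,dx$ in $L^1(\pp)$ for every $f\in\Dc$.
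\end{hyp}

By \eqref{eq:intensity} and density, this implies
\begin{equation}\label{eq:lln}
f_\rho\to f\text{ in }L^1(\real^d)\quad\Longrightarrow\quad\lambda^{-1}\xi_\rho(f_\rho)\to\int f\kappa\,dx\text{ in }L^1(\pp).
\end{equation}
If $\xi$ is stationary and ergodic with intensity one, then $\xi_\rho=\lambda^{-1/d}\xi$ satisfies Hypothesis~\ref{hyp:lln} with $\kappa=1$. Indeed, the mean ergodic theorem applies to indicators of cubes, whose span is dense in $L^1$.

\begin{theo}[Conditional universality]\label{theo:cond}
Assume Hypothesis~\ref{hyp:lln} and let $\mu\in\Ac$. In each of the three scalings:
\begin{enumerate}[(i)]
\item $\ee[e^{iA_\rho(\mu)/n}\mid\xi_\rho]\to\chi(\mu)$ in $L^1(\pp)$, and $A_\rho(\mu)/n\to X(\mu)$ in $\Wc$.
\item $\widetilde M_\rho(\mu)/n$ converges in law if and only if $L_\rho(\mu)/n$ does. The first limit is then the sum of the second and of an independent copy of $X(\mu)$.
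\item $\widetilde M_\rho(\mu)/n\to X(\mu)$ in law if and only if $L_\rho(\mu)/n\to0$ in probability. The convergence holds in $\Wc$ if and only if $\ee|L_\rho(\mu)|=o(n)$.
\end{enumerate}
\end{theo}

We begin with a single ball centered at $x$. Put
$$
Y_\rho(x)=n^{-1}m\,\mu\big(B(x,\rho R)\big),\qquad u_\rho(x)=\ee[Y_\rho(x)],\qquad q_\rho(x)=\ee\big[\psi(Y_\rho(x))\big].
$$
Let $p=\gamma$ in the small-balls scaling and $p=\alpha$ otherwise.

\begin{prop}\label{prop:one}
For $\mu\in\Ac$, as $\rho\to0$:
\begin{enumerate}[(a)]
\item $\lambda q_\rho\to Q_\mu$ in $L^1(\real^d)$;
\item $\lambda\int\omega(u_\rho)\,dx\to0$;
\item $\lambda\int\ee[\omega(tY_\rho(x))]\,dx\le C|t|^p$ for all $t\in\real$ and all small $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\nu_\varepsilon$ be $\varepsilon^{-\beta}$ times the law of $\varepsilon R$.

\emph{Large-balls and intermediate scalings.} Here $\lambda\rho^\beta/n^\alpha$ is bounded as $\rho\to0$. We have $\lambda q_\rho=\int H_\rho\,d\nu_\rho$ and $Q_\mu=\int H\,d\nu$, for the $L^1(\real^d)$-valued functions
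$$
H_\rho(r)=\lambda\rho^\beta\,\Psi\big(\mu(B(\cdot,r))/n\big),\qquad H(r)=\Psi_\alpha\big(\mu(B(\cdot,r))\big)\ \text{ or }\ a\Psi\big(\mu(B(\cdot,r))\big).
$$
They are continuous, because $\Psi$ and $\Psi_\alpha$ are locally Lipschitz and
$$
|\mu(B(x,r))|\le\|\mu\|,\qquad \|\mu(B(\cdot,r))-\mu(B(\cdot,s))\|_1\le v_d\|\mu\|\,|r^d-s^d|.
$$
By \eqref{eq:Psi}, $\|H_\rho(r)\|_1\le C\Gamma_\mu(r)$ and $\|H_\rho(r)-H(r)\|_1\le o(1)\Gamma_\mu(r)$, uniformly in $r$. Lemma~\ref{lemme:tail}(ii) gives (a). The left side of (c) is at most $C|t|^\alpha\int\Gamma_\mu\,d\nu_\rho$, so Lemma~\ref{lemme:tail}(i) gives (c).

Since $\Gamma_\mu$ is nondecreasing, $\delta(r):=r^{-\beta}\Gamma_\mu(r)\le C\int_r^{2r}\Gamma_\mu\,d\nu$. Thus $\delta$ is bounded and tends to $0$ at $0$. As $\ee[R^{\beta/\alpha}]<\infty$, Minkowski's inequality and dominated convergence yield
$$
n\|u_\rho\|_\alpha\le C\,\ee\big[\Gamma_\mu(\rho R)^{1/\alpha}\big]=C\rho^{\beta/\alpha}\,\ee\big[R^{\beta/\alpha}\delta(\rho R)^{1/\alpha}\big]=o(\rho^{\beta/\alpha}).
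$$
Hence $\lambda\int\omega(u_\rho)\le2\lambda\|u_\rho\|_\alpha^\alpha\to0$, which is (b).

\emph{Small-balls scaling.} As in \cite{KLNS}, we use a maximal function. Let $\varphi_r(x)$ be the average of $\varphi$ over $B(x,r)$ and $\varphi^*=\sup_r|\varphi_r|$. By the Hardy--Littlewood theorem, $\varphi^*\in L^\gamma$. Put $\varepsilon=\lambda^{-1/\beta}$ and $\ell=n^{1/d}$. Both tend to $0$, and $\rho=\ell\varepsilon$. Therefore
$$
Y_\rho(x)=m\,v_d(\varepsilon R)^d\varphi_{\ell\varepsilon R}(x),\qquad
\lambda q_\rho(x)=\int\Psi\big(v_dr^d\varphi_{\ell r}(x)\big)\,\nu_\varepsilon(dr).
$$
The function $r\mapsto\ee[\omega(tmv_dr^d\varphi^*(x))]$ is nondecreasing. By scaling, its $\nu$-integral equals $C|t|^\gamma\varphi^*(x)^\gamma$, where $C$ is finite because $d<\beta<2d$ and $\ee|m|^\gamma<\infty$. Lemma~\ref{lemme:tail}(i) gives (c), and also $\lambda|q_\rho|\le C(\varphi^*)^\gamma$. At a Lebesgue point $x$ of $\varphi$, we have $\varphi_{\ell r}(x)\to\varphi(x)$ locally uniformly in $r$. So $\lambda q_\rho\to Q_\mu$ almost everywhere by Lemma~\ref{lemme:tail}(ii), and (a) follows by dominated convergence. Finally $|u_\rho|\le C\lambda^{-1/\gamma}\varphi^*$, whence
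$$
\lambda\,\omega(u_\rho)\le C\min\big((\varphi^*)^\gamma,\ \lambda^{1-2/\gamma}(\varphi^*)^2\big).
$$
Since $\gamma<2$, dominated convergence gives (b).
\end{proof}

The next bound does not use Hypothesis~\ref{hyp:lln}.

\begin{lemme}\label{lemme:ui}
For $\mu\in\Ac$, small $\rho$ and all $s>0$, $\pp(|A_\rho(\mu)|\ge sn)\le Cs^{-p}$. In particular $A_\rho(\mu)/n$ is uniformly integrable.
\end{lemme}

\begin{proof}
Let $z_{\rho,t}(x)=\ee[\psi(t(Y_\rho(x)-u_\rho(x)))]$. By independence of the marks,
\begin{equation}\label{eq:product}
\ee\big[e^{itA_\rho(\mu)/n}\mid\xi_\rho\big]=\prod_{x\in\xi_\rho}\big(1+z_{\rho,t}(x)\big),
\end{equation}
and each factor has modulus at most one. By \eqref{eq:omega}, convexity and Jensen's inequality, $|z_{\rho,t}|\le8\,\ee[\omega(tY_\rho)]$. Hence \eqref{eq:intensity} and Proposition~\ref{prop:one}(c) give
$$
\big|1-\ee[e^{itA_\rho(\mu)/n}]\big|\le\ee\big[\xi_\rho(|z_{\rho,t}|)\big]\le C|t|^p.
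$$
We conclude with the inequality $\pp(|V|\ge s)\le\frac s2\int_{-2/s}^{2/s}(1-\ee[e^{itV}])\,dt$, valid for any real random variable $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:cond}]
Write $z_\rho=z_{\rho,1}$. From $1+z_\rho=e^{-iu_\rho}(1+iu_\rho+q_\rho)$ we get
$$
|z_\rho-q_\rho|=\big|(e^{-iu_\rho}-1)q_\rho-e^{-iu_\rho}\psi(u_\rho)\big|\le(2\wedge|u_\rho|)\,|q_\rho|+2\omega(u_\rho).
$$
By Proposition~\ref{prop:one}(b), $u_\rho\to0$ in Lebesgue measure. With (a) and (b), the last display then shows that $\lambda z_\rho\to Q_\mu$ in $L^1$. In particular $z_\rho\to0$ in measure. Since $|z_\rho|\le2$,
$$
\lambda\int|z_\rho|^2\le2\|\lambda z_\rho-Q_\mu\|_1+\int|z_\rho|\,|Q_\mu|\longrightarrow0.
$$
As $\operatorname{Re}z_\rho\le0$, we have $|e^{z_\rho}|\le1$ and $|e^{z_\rho}-1-z_\rho|\le|z_\rho|^2/2$. Comparing \eqref{eq:product} factor by factor with $\prod e^{z_\rho(x)}$ gives
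$$
\ee\Big|\ee\big[e^{iA_\rho(\mu)/n}\mid\xi_\rho\big]-e^{\xi_\rho(z_\rho)}\Big|\le C\lambda\int|z_\rho|^2\longrightarrow0.
$$
By \eqref{eq:lln}, $\xi_\rho(z_\rho)\to\int Q_\mu\kappa$ in $L^1(\pp)$, and the exponential is Lipschitz on the left half-plane. This proves the first claim of (i). Applying it to $t\mu$ and using Lemma~\ref{lemme:ui} proves the second.

Since $L_\rho(\mu)$ is a function of $\xi_\rho$, (i) gives, for every $t\in\real$,
$$
\ee\big[e^{it\widetilde M_\rho(\mu)/n}\big]=\chi(t\mu)\,\ee\big[e^{itL_\rho(\mu)/n}\big]+o(1).
$$
The function $t\mapsto\chi(t\mu)$ is continuous and never vanishes. L\'evy's continuity theorem yields (ii) and the first claim of (iii). By Lemma~\ref{lemme:ui}, $\widetilde M_\rho(\mu)/n$ is uniformly integrable along a sequence if and only if $L_\rho(\mu)/n$ is. This yields the second claim of (iii).
\end{proof}

\begin{cor}\label{cor:var}
Suppose that $\lambda^{-1}\ee[\xi_\rho(f)]\to\int f\kappa\,dx$ for $f\in\Dc$, and that
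\begin{equation}\label{eq:var}
\Var\xi_\rho(f)\le C\lambda\|f\|_2^2\qquad\text{for all nonnegative }f\in L^1\cap L^2.
\end{equation}
Then, in each of the three scalings, $\widetilde M_\rho(\mu)/n\to X(\mu)$ in $\Wc$ for every $\mu\in\Ac$.
\end{cor}

\begin{proof}
The bound \eqref{eq:var} extends to signed $f$, with another constant, so Hypothesis~\ref{hyp:lln} holds. We have $L_\rho(\mu)/n=\xi_\rho(u_\rho)-\ee[\xi_\rho(u_\rho)]$. Apply \eqref{eq:var} to $u_\rho\ind_{\{|u_\rho|\le1\}}$ and \eqref{eq:intensity} to $u_\rho\ind_{\{|u_\rho|>1\}}$. This gives
$$
n^{-1}\ee|L_\rho(\mu)|\le C\Big(\lambda\int\omega(u_\rho)\Big)^{1/2}+C\lambda\int\omega(u_\rho),
$$
which tends to $0$ by Proposition~\ref{prop:one}(b). Theorem~\ref{theo:cond}(iii) concludes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The discrepancy criterion}\label{sec:criterion}

In the rest of Section~\ref{sec:asympt}, $\xi$ is an arbitrary stationary point process of intensity one, and
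$$
T=\lambda^{1/d},\qquad \xi_\rho=\{x/T:x\in\xi\},\qquad\kappa=1.
$$
Neither ergodicity nor Hypothesis~\ref{hyp:lln} is assumed. We suppose $\ee[m]\ne0$, since otherwise $L_\rho=0$. We also take $\lambda(\rho)$ continuous and strictly decreasing, so that $\rho$ is a decreasing function of $T$. Define the threshold
\begin{equation}\label{eq:b}
b(T)=\frac{n}{\rho^d}=\begin{cases}T^{d/\alpha}\rho^{\beta/\alpha-d}&\text{(large balls)},\\ \rho^{-d}\sim a^{-1/\gamma}\,T^{d/\gamma}&\text{(intermediate)},\\ T^{d/\gamma}&\text{(small balls)}.\end{cases}
\end{equation}
In all three cases $b$ increases to infinity and $b(T)=O(T^{d/\gamma})=o(T^d)$. Recall $D$ from \eqref{eq:D}.

\begin{theo}[Sharp criterion]\label{theo:main}
In each of the three scalings, the following are equivalent:
\begin{enumerate}[(a)]
\item $D(T)=o(b(T))$ as $T\to\infty$;
\item $\widetilde M_\rho(\varphi)/n\to X(\varphi)$ in $\Wc$ for every $\varphi\in\Sc$;
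\item $\widetilde M_\rho(\mu)/n\to X(\mu)$ in $\Wc$ for at least one $\mu\in\Ac$ with $\mu(\real^d)\ne0$.
\end{enumerate}
These properties hold for every scaling of every type if and only if $D(T)=O(T^{d/\alpha})$.
\end{theo}

For $f\in L^1$ put
$$
S_T(f)=\sum_{x\in\xi}f(x/T)-T^d\int f\,dx,\qquad N_T(f)=\ee|S_T(f)|.
$$
The seminorm $N_T$ satisfies, for $w\in L^1$ and $s>0$,
\begin{equation}\label{eq:N}
N_T(f)\le2T^d\|f\|_1,\qquad N_T(f*w)\le N_T(f)\|w\|_1,\qquad N_{sT}(f)=N_T\big(f(\cdot/s)\big).
\end{equation}
The middle inequality follows from Fubini's theorem, because $N_T$ is translation invariant by stationarity.

Consider the probability density $g(x)=\pp(R\ge|x|)/(v_d\ee[R^d])$, and let $g_\rho=\rho^{-d}g(\cdot/\rho)$. Since $\ee[\mu(B(x,\rho R))]=\int\pp(\rho R\ge|x-y|)\,\mu(dy)$, we have
\begin{equation}\label{eq:L}
\frac{L_\rho(\mu)}n=c_0\,\frac{S_T(\mu*g_\rho)}{b(T)},\qquad c_0=v_d\,\ee[R^d]\,\ee[m]\ne0.
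\end{equation}
Finally let $h_1(x)=e^{-|x|}$ and $h_2(x)=e^{-2|x|}$, so that $N_T(h_1)=D(T)$ and $N_T(h_2)=D(T/2)$. The next proposition compares \eqref{eq:L} with $D$ in both directions.

\begin{prop}\label{prop:compare}
\begin{enumerate}[(i)]
\item For $\varphi\in\Sc$ and all $T>0$, we have $N_T(\varphi*g_\rho)\le N_T(\varphi)\le C_\varphi D(T)$. Moreover $N_T(\varphi*g_\rho-\varphi)\le\delta_\rho D(T)$, where $\delta_\rho$ does not depend on $T$ and tends to $0$ with $\rho$.
\item For $\mu\in\Zc$ with $\mu(\real^d)\neq0$, there are $s\ge1$ and $C_\mu$ such that, for all $T>0$ and $\rho\le1$,
\begin{equation}\label{eq:contraction}
D(sT)\le\tfrac34\,D(sT/2)+C_\mu\,N_T(\mu*g_\rho).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(i) The Fourier transform of $h_1$ is a constant multiple of $(1+|y|^2)^{-(d+1)/2}$. Hence $\varphi=h_1*w$ for some $w\in\Sc$. By \eqref{eq:N} we can take $C_\varphi=\|w\|_1$ and $\delta_\rho=\|w*g_\rho-w\|_1$.

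(ii) We may assume $\mu(\real^d)=1$. By Lemma~\ref{lemme:kernel}, $h_1=\frac12h_2+h_2*w$ for some $w\in L^1$. As in the usual proof of Wiener's Tauberian theorem, we turn $\mu*g_\rho$ into an approximate identity by dilation. Let $\tau(x)=s^d(\mu*g_\rho)(sx)$, which has integral one, and let $\Omega(t)=\sup_{|y|\le t}\|w-w(\cdot-y)\|_1$. For $\rho\le1$,
$$
\|w-w*\tau\|_1\le\iint\Omega\Big(\frac{|y|+|z|}s\Big)\,|\mu|(dy)\,g(z)\,dz .
$$
The function $\Omega$ is bounded and tends to $0$ at $0$, so we can fix $s\ge1$, independent of $\rho$, for which the right side is at most $1/4$. Now apply $N_{sT}$ to the identity
$$
h_1=\tfrac12h_2+h_2*(w-w*\tau)+\tau*(h_2*w).
$$
By \eqref{eq:N}, the three terms contribute at most $\frac12D(sT/2)$, $\frac14D(sT/2)$ and $\|h_2*w\|_1\,s^dN_T(\mu*g_\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Proposition~\ref{prop:compare}(i), Hypothesis~\ref{hyp:lln} holds as soon as $D(T)=o(T^d)$.

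Assume (a). Then Hypothesis~\ref{hyp:lln} holds, and $\ee|L_\rho(\varphi)|/n\le CD(T)/b(T)\to0$ for $\varphi\in\Sc$. Theorem~\ref{theo:cond}(iii) gives (b). Clearly (b) implies (c).

Assume (c). Put $\delta(T)=D(sT)/b(T)$ and $\eta(T)=N_T(\mu*g_{\rho(T)})/b(T)$. Since $b$ increases, \eqref{eq:contraction} gives, for large $T$,
$$
\delta(T)\le\tfrac34\,\delta(T/2)+C_\mu\,\eta(T).
$$
The function $\delta$ is locally bounded, because $D(T)\le CT^d$. Iterating, and using $b(sT)\ge b(T)$, we obtain
\begin{equation}\label{eq:limsup}
\limsup_{T\to\infty}\frac{D(T)}{b(T)}\le\limsup_{T\to\infty}\delta(T)\le4C_\mu\limsup_{T\to\infty}\eta(T).
\end{equation}
We use this twice. First, $L_\rho(\mu)=\ee[\widetilde M_\rho(\mu)\mid\xi_\rho]$, so $\ee|L_\rho(\mu)|\le\ee|\widetilde M_\rho(\mu)|=O(n)$. By \eqref{eq:L} and \eqref{eq:limsup}, $D(T)=O(b(T))=o(T^d)$, and Hypothesis~\ref{hyp:lln} holds. Theorem~\ref{theo:cond}(iii) now applies and gives $\eta(T)\to0$. Then \eqref{eq:limsup} gives (a).

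If $D(T)=O(T^{d/\alpha})$, then (a) holds in every scaling by \eqref{eq:b}, since $\beta<\alpha d$. Otherwise there are $T_j\uparrow\infty$ with $D(T_j)T_j^{-d/\alpha}\to\infty$. Choose $\rho(T)$ continuous and strictly decreasing to $0$, so slowly that $\rho(T)\ge1/\log T$ and $\rho(T_j)^{\beta/\alpha-d}\le D(T_j)T_j^{-d/\alpha}$ for large $T$ and $j$. This is a large-balls scaling with $D(T_j)\ge b(T_j)$, so (a) fails.
\end{proof}

At and above the threshold, the fluctuations of the centers appear in the limit.

\begin{cor}\label{cor:fourth}
Suppose that $0<D(T)=o(T^d)$ and that $S_T/D(T)\to S$ in the fdd sense on $\Sc$.
\begin{enumerate}[(i)]
\item If $D(T)/b(T)\to c_1\in(0,\infty)$, then $\widetilde M_\rho/n\to X+c_0c_1S$, with $X$ and $S$ independent.
\item If $D(T)/b(T)\to\infty$, then $\widetilde M_\rho/(\rho^dD(T))\to c_0S$.
\end{enumerate}
Both limits hold in the fdd sense on $\Sc$.
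\end{cor}

\begin{proof}
By \eqref{eq:L} and Proposition~\ref{prop:compare}(i), $L_\rho/(\rho^dD(T))\to c_0S$. Apply Theorem~\ref{theo:cond}(ii) in the first case and Lemma~\ref{lemme:ui} in the second.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Intermediate and small-balls scalings: convergence in law}

We now drop the convergence of first moments. When $\lambda\rho^\beta$ stays bounded, all limits in law of $\widetilde M_\rho/n$ on $\Dc$ can still be read off from $\xi$.

\begin{theo}\label{theo:law}
In the intermediate and small-balls scalings, $\widetilde M_\rho/n$ converges in the fdd sense on $\Dc$ if and only if $S_T/b(T)$ does. If the latter limit is $S$, the former is $X+c_0S$, with $X$ and $S$ independent. In particular, $\widetilde M_\rho/n\to X$ in the fdd sense on $\Dc$ if and only if
$$
T^{-d^2/\beta}S_T(\varphi)\to0\quad\text{in probability, for every }\varphi\in\Dc.
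$$
\end{theo}

Put $U_\rho(\varphi)=S_T(\varphi)/b(T)$ and $V_\rho(\varphi)=U_\rho(\varphi*g_\rho)$. The theorem rests on the following comparison.

\begin{prop}\label{prop:L0}
In these two scalings, let $\rho\to0$ along a sequence. Suppose that $U_\rho(\varphi)$ is tight for every $\varphi\in\Dc$, or that $V_\rho(\varphi)$ is tight for every $\varphi\in\Dc$. Then Hypothesis~\ref{hyp:lln} holds along the sequence, and $U_\rho(\varphi)-V_\rho(\varphi)\to0$ in probability for every $\varphi\in\Dc$.
\end{prop}

\begin{proof}
\emph{Step 1: law of large numbers.} We have $b(T)=o(T^d)$ and $T^{-d}N_T(\varphi*g_\rho-\varphi)\le2\|\varphi*g_\rho-\varphi\|_1\to0$. So under either assumption $T^{-d}S_T(\varphi)\to0$ in probability. For $\varphi\ge0$ this variable is centered and bounded below by $-\int\varphi$. Its first absolute moment is twice the mean of its negative part, and hence tends to $0$. By linearity, density and \eqref{eq:N}, $N_T(f)=o(T^d)$ for all $f\in L^1$.

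\emph{Step 2: removing the tail of $g_\rho$.} Write $g_\rho=g_\rho^0+g_\rho^1$ with $g^0_\rho=g_\rho\ind_{B(0,1)}$. By Hypothesis~\ref{hyp:marks} and dominated convergence, $\rho^{d-\beta}g_\rho^1$ converges in $L^1$ to a multiple of $|x|^{-\beta}\ind_{\{|x|>1\}}$. Step 1 and \eqref{eq:N} give $N_T(\varphi*g^1_\rho)=o(T^d\rho^{\beta-d})$. This is $o(b(T))$, because $T^d\rho^{\beta-d}/b(T)=\lambda\rho^\beta/n$ is bounded. We may therefore replace $V_\rho$ by $V^0_\rho(\varphi)=U_\rho(\varphi*g_\rho^0)$.

\emph{Step 3: undoing the convolution.} Let $\Delta_\rho f=f-f*g_\rho^0$ and fix $0<\delta<1\wedge(\beta-d)$. For $f\in\Dc$ and $q\in\{1,\infty\}$,
$$
\|\Delta_\rho f\|_q\le\big(\|f\|_q+\|\nabla f\|_q\big)\int(1\wedge|y|)\,g_\rho(y)\,dy\le C\rho^\delta\big(\|f\|_q+\|\nabla f\|_q\big).
$$
Fix $\varphi\in\Dc$ and an integer $J\ge\beta/\delta$. The operator $\Delta_\rho$ commutes with derivatives and enlarges supports by at most one. Hence, for a fixed ball $K$ and $1\le j\le J$, $\Delta_\rho^j\varphi\to0$ in the Fr\'echet space $\Dc_K$ of smooth functions supported in $K$. Also $\|\Delta_\rho^J\varphi\|_1=O(\rho^\beta)$.

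By \eqref{eq:N}, $U_\rho$ and $V_\rho^0$ are continuous linear maps from $\Dc_K$ to $L^0(\pp)$, the space of random variables with the topology of convergence in probability. The bounded sets of $L^0(\pp)$ are the tight families. The Banach--Steinhaus theorem \cite[Theorem~2.6]{Rudin} states that a pointwise bounded family of continuous linear maps from a Fr\'echet space into a topological vector space is equicontinuous. So one of the families $(U_\rho)$, $(V^0_\rho)$ is equicontinuous.

In the first case, $U_\rho(\varphi)-V^0_\rho(\varphi)=U_\rho(\Delta_\rho\varphi)\to0$ in probability. In the second, the relation $V^0_\rho=U_\rho-U_\rho\circ\Delta_\rho$ telescopes to
$$
U_\rho(\varphi)-V_\rho^0(\varphi)=\sum_{j=1}^{J-1}V^0_\rho(\Delta^j_\rho\varphi)+U_\rho(\Delta_\rho^J\varphi).
$$
The sum tends to $0$ in probability by equicontinuity, and $\ee|U_\rho(\Delta^J_\rho\varphi)|\le C\lambda\rho^\beta/b(T)\to0$.
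\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:law}]
If $\widetilde M_\rho/n$ converges on $\Dc$, then $V_\rho(\varphi)$ is tight along every sequence $\rho_j\to0$, by \eqref{eq:split}, \eqref{eq:L} and Lemma~\ref{lemme:ui}. If $S_T/b(T)$ converges, the same is true of $U_\rho(\varphi)$. In both cases Proposition~\ref{prop:L0} shows that Hypothesis~\ref{hyp:lln} holds and that $L_\rho(\varphi)/n-c_0U_\rho(\varphi)\to0$ in probability. Theorem~\ref{theo:cond}(ii)--(iii) and \eqref{eq:b} finish the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Large-balls scaling: convergence in law}

One might expect Theorem~\ref{theo:law} to extend to large balls. It does not. In that scaling, convergence in law is not determined by $\xi$, $\lambda(\rho)$ and the asymptotic tail of the radii. So the radius distribution cannot be removed from the criterion of Theorem~\ref{theo:cond}(iii), and first moments cannot be dropped from Theorem~\ref{theo:main}.

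\begin{theo}\label{theo:counter}
Let $d=1$, $m=1$ and $1<\beta<2$. There are a stationary point process $\xi$ of intensity one and two radii $R',R''$, with $\pp(R'>r)\sim\pp(R''>r)\sim r^{-\beta}$, such that:
\begin{enumerate}[(i)]
\item $T^{-1/2}S_T$ converges in the fdd sense on $\Dc$ to standard Gaussian white noise;
\item with radius $R'$, $\widetilde M_\rho/n\to X$ in the fdd sense on $\Dc$, in every scaling;
\item with radius $R''$ and $\lambda=\rho^{-32}$, $\widetilde M_\rho(\varphi)/n$ is not tight as $\rho\to0$, for some $\varphi\in\Dc$.
\end{enumerate}
\end{theo}

\begin{proof}
\emph{Construction.} Let $\zeta_0\in\Dc$ be nonzero and supported in $[-1/8,1/8]$, normalized so that its derivative $\zeta=\zeta_0^{(17)}$ satisfies $|\zeta|\le1$. For $k\ge1$ let $P_k=16^k$ and $\ell_k=P_k^8$. Take $O_k$ uniform on $[0,P_k)$ and symmetric signs $\sigma_{k,j}$, all independent, and set
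$$
\eta(x)=\sum_{k\ge1}2^{-k}\sum_{j\in\mathbb Z}\sigma_{k,j}\,\zeta\Big(\frac{x-y_{k,j}}{\ell_k}\Big),\qquad y_{k,j}=\ell_k(O_k+jP_k).
$$
The process $\eta$ is stationary and centered, and $|\eta|\le1$. Given $\eta$, let $\xi$ be Poisson with intensity $1+\eta$. Then
$$
S_T(f)=\Pi_T(f)+I_T(f),\qquad I_T(f)=\int f(x/T)\eta(x)\,dx,
$$
where $\Pi_T(f)$ is conditionally a compensated Poisson integral, and $\ee[\Pi_T(f)^2]=T\|f\|_2^2$.

For smooth $f\in L^1$ put $\|f\|_*=\sup_x(1+|x|)^{18}|f^{(17)}(x)|$. We claim that almost surely, for all large $T$ and all such $f$,
\begin{equation}\label{eq:IT}
|I_T(f)|\le C\|f\|_*.
\end{equation}
The probability that $|y_{k,j}|<\ell_k^{17/16}$ for some $j$ is at most $2P_k^{-1/2}$. By the Borel--Cantelli lemma, for all large $T$ we have $T+|y_{k,j}|\ge\ell_k^{17/16}$ for all $k$ and $j$. Write $y=y_{k,j}$ and $\ell=\ell_k$. Then $\ell^{17}\le(T+|y|)^{16}$, and $T+|x|$ is within a factor $2$ of $T+|y|$ when $|x-y|\le\ell/2$. Integrating by parts $17$ times,
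$$
\bigg|\int f\Big(\frac xT\Big)\zeta\Big(\frac{x-y}\ell\Big)dx\bigg|\le C\|f\|_*\frac{\ell^{18}\,T}{(T+|y|)^{18}}\le C\|f\|_*\int_{y-\ell/2}^{y+\ell/2}\frac{T\,dx}{(T+|x|)^2}.
$$
For fixed $k$ these intervals are disjoint, and the last integrand has total integral $2$. Summing over $j$, and then over $k$ with weights $2^{-k}$, proves \eqref{eq:IT}.

\emph{Proof of (i).} Given $\eta$, the variable $T^{-1/2}\Pi_T(\varphi)$ has jumps $O(T^{-1/2})$ and variance $\|\varphi\|_2^2+T^{-1}I_T(\varphi^2)\to\|\varphi\|_2^2$. It is therefore asymptotically Gaussian, while $T^{-1/2}I_T(\varphi)\to0$ by \eqref{eq:IT}. Since $T^{-1}S_T(\varphi)$ is bounded in $L^2(\pp)$, Hypothesis~\ref{hyp:lln} also follows.

\emph{Proof of (ii).} Let $\pp(R'>r)=(1+r^2)^{-\beta/2}$. Then $g$ is smooth and $|g_\rho^{(17)}(x)|\le C|x|^{-\beta-17}$, uniformly in $\rho\le1$. Let $\varphi\in\Dc$. In $\varphi*g_\rho$, put the derivatives on $\varphi$ for bounded $x$ and on $g_\rho$ for large $x$. This gives $\sup_{\rho\le1}\|\varphi*g_\rho\|_*<\infty$. Also $\|\varphi*g_\rho\|_2\le\|\varphi\|_2$. Since $T^{1/2}=o(b(T))$, it follows from \eqref{eq:IT} that $S_T(\varphi*g_\rho)/b(T)\to0$ in probability. Theorem~\ref{theo:cond}(iii) applies.

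\emph{Proof of (iii).} Let $\rho_k=2^{-k}$, which corresponds to $T=\ell_k$. Define $R''=\lceil\rho_kR'\rceil/\rho_k$ if $\rho_kR'\in(P_k/8,P_k]$ for some $k$, and $R''=R'$ otherwise. The corresponding ranges of $R'$ are disjoint, and each is mapped into itself. On the $k$th one, $1\le R''/R'\le1+8/P_k$, so the two tails are equivalent. On $(P_k/8,P_k]$, the law of $\rho_kR''$ is carried by the integers $i$, with masses
$$
p_{k,i}=\pp(i-1<\rho_kR'\le i)\ge c\rho_k^\beta P_k^{-\beta-1}.
$$

Take $\varphi=\zeta$ and $\mu=\varphi\,dx$. Let $\Phi(x)=\int_x^\infty\varphi$ and $\Theta(t)=\int\Phi(x+t)\zeta(x)\,dx$. The function $\Theta$ is smooth and vanishes for $|t|\ge1/4$. It is not identically zero, since $\Theta'(0)=-\|\zeta\|_2^2$. For $x\ge1$ we have $\mu(B(x,r))=\Phi(x-r)$.

Now let $\rho=\rho_k$ and $T=\ell_k$. Suppose $O_k\in[P_k/4,P_k/2]$, and let $i$ be the integer nearest to $O_k$. The coefficient of $\sigma_{k,0}$ in $c_0\rho\,I_T(\varphi*g_\rho)$ is
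$$
2^{-k}\ell_k\int\ee\big[\mu(B(x,\rho_kR''))\big]\,\zeta(x-O_k)\,dx=2^{-k}\ell_k\,p_{k,i}\,\Theta(O_k-i).
$$
Here $n=\ell_k^{1/2}\rho_k^{\beta/2}$. So, with a probability bounded below uniformly in $k$, the modulus of this coefficient divided by $n$ is at least
$$
c\,2^{-k}\rho_k^{\beta/2}P_k^{3-\beta}\ge c\,4^k.
$$
Given all the other variables defining $\eta$, at least one of the two values of $\sigma_{k,0}$ makes the whole sum at least as large in modulus as this coefficient. Thus $I_T(\varphi*g_\rho)/b(T)$ is not tight, whereas $\Pi_T(\varphi*g_\rho)/b(T)\to0$ in $L^2(\pp)$. By \eqref{eq:L} and Lemma~\ref{lemme:ui}, $\widetilde M_\rho(\varphi)/n$ is not tight.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:examples}

\subsection{Determinantal and weakly correlated processes}

Suppose that $\xi_\rho$ has correlation functions $k^{(1)}_\rho$ and $k^{(2)}_\rho$, with $k_\rho^{(1)}\le C\lambda$ and $k_\rho^{(1)}/\lambda\to\kappa$ almost everywhere. Put $t_\rho(x,y)=k^{(2)}_\rho(x,y)-k_\rho^{(1)}(x)k_\rho^{(1)}(y)$. For $f\ge0$, the inequality $2f(x)f(y)\le f(x)^2+f(y)^2$ gives
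$$
\Var\xi_\rho(f)=\int f^2k^{(1)}_\rho+\iint f(x)f(y)t_\rho(x,y)\,dxdy\le\Big(C\lambda+\sup_x\int t_\rho(x,y)^+dy\Big)\|f\|_2^2 .
$$
So Corollary~\ref{cor:var} applies whenever $\sup_x\int t_\rho(x,y)^+dy=O(\lambda)$, with no condition on higher correlations. For a determinantal process with Hermitian kernel, $t_\rho=-|K_\rho|^2\le0$ and this is automatic. We recover the limit theorems of \cite{BCG,Cl1}, now for signed weights and all $\mu\in\Ac$. The spectrum of the kernel may contain $1$, as it does for the sine and Ginibre processes.

\subsection{Processes with controlled number variance}

Since $e^{-|x|/T}=\int_0^\infty\ind_{\{|x|\le uT\}}e^{-u}du$, we have
$$
D(T)\le\int_0^\infty\big(\Var\xi(B(0,uT))\big)^{1/2}e^{-u}\,du .
$$
If $\Var\xi(B(0,r))\le C(1+r)^{2H}$ with $H\geq0$, then $D(T)=O(T^H)$. By Theorem~\ref{theo:main}, all three limits hold on $\Sc$ when $H\le d/\alpha$. This covers every stationary process whose number variance is at most of volume order, in particular randomly shifted lattices and all hyperuniform processes. The intermediate and small-balls limits only need $H<d^2/\beta$.

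\subsection{A cluster process with finite range}

Let $\{y_i\}$ be a Poisson process of intensity one. Let $Z_i\ge0$ be independent copies of a variable $Z$ with mean one and $\pp(Z>t)\sim ct^{-\theta}$, where $1<\theta<2$. Let $\xi$ be the Cox process with intensity $\sum_iZ_i\ind_{y_i+[0,1]^d}$. It is simple and stationary, and its restrictions to sets at distance more than $\sqrt d$ are independent.

For $f\in L^1\cap L^\infty$, put $f_T(x)=\int_{[0,1]^d}f(x+u/T)\,du$. Up to a centered term of variance $T^d\|f\|_2^2$, $S_T(f)$ equals $\sum_iZ_if_T(y_i/T)-T^d\int f$. After division by $T^{d/\theta}$, the latter has log-characteristic function
$$
t\mapsto T^d\int\ee\big[\psi\big(tT^{-d/\theta}Zf_T(x)\big)\big]\,dx .
$$
By \eqref{eq:Psi}, applied to $(Z,\theta)$ in place of $(m,\alpha)$, this is bounded by $C|t|^\theta$ and converges to $\int\Psi_\theta(tf)\,dx$. The bound gives uniform integrability, as in Lemma~\ref{lemme:ui}. So $T^{-d/\theta}S_T(f)$ converges in $\Wc$ to a $\theta$-stable integral of $f$, and $D(T)\sim c\,T^{d/\theta}$.

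Take $m=1$. Theorem~\ref{theo:main} and Corollary~\ref{cor:fourth} give the following limits on $\Sc$.
\begin{itemize}
\item If $\theta<\gamma$, none of the three limits holds, even in law. In every scaling, $\widetilde M_\rho/(\rho^d\lambda^{1/\theta})$ converges to a $\theta$-stable noise.
\item If $\theta>\gamma$, the Poissonian and $\gamma$-stable limits hold. For $\lambda=\rho^{-k}$ with $k>\beta$, the Gaussian limit holds if and only if $k<\theta(2d-\beta)/(2-\theta)$. At equality an independent $\theta$-stable noise is added to it, and beyond this value that noise dominates.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comments}\label{sec:comments}

\subsection{The admissible configurations}\label{sec:classes}

For large and intermediate balls, the papers \cite{BD,BCG,Cl1} assume $\int|\mu(B(x,r))|^\alpha dx\le C(r^p\wedge r^q)$ for some $0<p<\beta<q$. This implies $\mu\in\Ac$. On the other hand, the large-balls limit $X(\mu)$ is defined exactly when
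\begin{equation}\label{eq:energy}
\iint|\mu(B(x,r))|^\alpha\,dx\,\nu(dr)<\infty .
\end{equation}
For $\mu\ge0$, \eqref{eq:energy} is equivalent to $\mu\in\Ac$ by monotonicity in $r$. For $\alpha=2$ the equivalence holds for all $\mu\in\Zc$. Indeed, Plancherel's formula gives, with $J_{d/2}$ the Bessel function,
$$
\int\mu(B(x,r))^2dx=\int|\widehat\mu(y)|^2|y|^{-2d}j(r|y|)\,dy,\qquad j(t)=t^dJ_{d/2}(t)^2\le C(t^{2d}\wedge t^{d-1}).
$$
The majorant of $j$ is nondecreasing and $\nu$-integrable. So both $\int\Gamma_\mu\,d\nu$ and the integral in \eqref{eq:energy} are comparable to $\int|\widehat\mu(y)|^2|y|^{\beta-2d}dy$. Likewise, for $\kappa=1$, the small-balls limit is defined for a density $\varphi$ exactly when $\varphi\in L^\gamma$.

\subsection{Rough configurations}

In Theorem~\ref{theo:main}(b), $\Sc$ cannot be replaced by $\Ac$ without a further condition such as \eqref{eq:var}. Take $d=1$ and $\xi=\mathbb Z+O$ with $O$ uniform on $[0,1)$, so that $D$ is bounded. Let $\varphi(x)=\ind_{[0,1)}(x)\sum_{j\ge1}j^{-2}\cos(2\pi2^jx)$. For $T=2^k$,
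$$
S_T(\varphi)=T\sum_{j\ge k}j^{-2}\cos(2\pi2^{j-k}O),\qquad N_T(\varphi)\ge\ee\big[S_T(\varphi)\cos(2\pi O)\big]=\frac T{2k^2}.
$$
Choose a small-balls scaling in which $T$ grows so slowly that $T\|\varphi*g_\rho-\varphi\|_1$ is bounded. By \eqref{eq:N} and \eqref{eq:L}, $\ee|L_\rho(\varphi)|/n$ is unbounded. For an individual rough configuration, the exact condition remains that of Theorem~\ref{theo:cond}(iii).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix: Two analytic lemmas}\label{sec:app}

Recall that $\nu_\varepsilon$ is $\varepsilon^{-\beta}$ times the law of $\varepsilon R$. The first lemma is a variant, with a monotone majorant, of the tail lemmas used in \cite{KLNS,BEK}.

\begin{lemme}\label{lemme:tail}
Let $\Gamma\ge0$ be nondecreasing on $(0,\infty)$, with $\int\Gamma\,d\nu<\infty$.
\begin{enumerate}[(i)]
\item $\int\Gamma\,d\nu_\varepsilon\le C\int\Gamma\,d\nu$, where $C$ depends only on the law of $R$.
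\item Let $H_\varepsilon,H$ be continuous maps from $(0,\infty)$ to a Banach space. If $\|H_\varepsilon\|\le\Gamma$ and $H_\varepsilon\to H$ locally uniformly as $\varepsilon\to0$, then $\int H_\varepsilon\,d\nu_\varepsilon\to\int H\,d\nu$.
\end{enumerate}
\end{lemme}

\begin{proof}
Hypothesis~\ref{hyp:marks} gives $\nu_\varepsilon([s,\infty))\le Cs^{-\beta}$ for all $\varepsilon,s>0$. It also gives $\nu_\varepsilon(I)\to\nu(I)$ for every interval $I$ bounded away from $0$. By monotonicity, $\Gamma(r)\le Cr^\beta\int_r^{2r}\Gamma\,d\nu$. For any interval $I$, let $I'=\bigcup_{r\in I}[r,2r]$. Fubini's theorem gives
$$
\int_I\Gamma\,d\nu_\varepsilon\le C\int_{I'}\Gamma(s)\,s^\beta\nu_\varepsilon([s/2,s])\,\nu(ds)\le C\int_{I'}\Gamma\,d\nu .
$$
This proves (i). It also shows that, in (ii), the contributions of $(0,\delta)$ and $(1/\delta,\infty)$ tend to $0$ with $\delta$, uniformly in $\varepsilon$. On $[\delta,1/\delta]$, replace $H_\varepsilon$ by $H$ and approximate $H$ uniformly by step functions.
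\end{proof}

\begin{lemme}\label{lemme:kernel}
There is $w\in L^1(\real^d)$ such that $h_1=\frac12h_2+h_2*w$.
\end{lemme}

\begin{proof}
Let $q=(d+1)/2$ and $\widehat f(y)=\int e^{-ix\cdot y}f(x)\,dx$. Then $\widehat h_1(y)=c_d(1+|y|^2)^{-q}$ and, by scaling, $\widehat h_2(y)=2c_d(4+|y|^2)^{-q}$. Let $G_u$ be the Gaussian density with $\widehat G_u(y)=e^{-u|y|^2}$, and set
$$
f=\int_0^\infty G_u\,\frac{e^{-u}-e^{-4u}}u\,du .
$$
By Frullani's integral, $\|f\|_1=\log4$ and $\widehat f(y)=\log\frac{4+|y|^2}{1+|y|^2}$. Hence $\widehat h_1=\frac12\widehat h_2\exp(q\widehat f\,)$. The series $w=\frac12\sum_{j\ge1}q^jf^{*j}/j!$ converges in $L^1$ and has the required property.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
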